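\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathrm{Id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The index of parametrized Floer operators by decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourgeois and Oancea which expresses the Fredholm index of a parametrized Floer operator as a difference of Robbin-Salamon indices. A Schur complement deforms each asymptote to a split one without changing either side of the formula.
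\end{abstract}

\maketitle

\section{Definitions and main theorem}

\subsection{The action functional of a family of Hamiltonians}
Let $(W,\omega=d\alpha)$ be an exact symplectic manifold of dimension $2n$ whose first Chern class vanishes on $\pi_2(W)$, and let $\Lambda$ be an $m$-dimensional manifold. Given a smooth function $H:S^1\times W\times\Lambda\to\R$, with $S^1=\R/\Z$, we write $H_\lambda=H(\cdot,\cdot,\lambda)$ and define $X_{H_\lambda}$ by $\omega(X_{H_\lambda},\cdot)=dH_\lambda$. The \emph{parametrized action} of a contractible loop $\gamma$ in $W$ and a point $\lambda\in\Lambda$ is
$$
A_H(\gamma,\lambda)=-\int_\gamma\alpha-\int_{S^1}H(\theta,\gamma(\theta),\lambda)\,d\theta .
$$

\subsection{Critical points}
The critical point equations of $A_H$ are
$$
\dot\gamma=X_{H_\lambda}(\theta,\gamma),\qquad
\int_{S^1}\frac{\p H}{\p\lambda}(\theta,\gamma(\theta),\lambda)\,d\theta=0 .
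$$
A solution is called \emph{nondegenerate} if the Hessian of $A_H$ at that point has zero kernel. No separate condition is imposed on $\gamma$, which may be a degenerate orbit of $H_\lambda$.

\subsection{The index of a critical point}
Let $\tH$ be the pull-back of $H$ to $S^1\times W\times T^*\Lambda$. In canonical coordinates $(\lambda,y)$ on $T^*\Lambda$, with symplectic form $d\lambda\wedge dy$, the Hamiltonian equations of $\tH$ are
\begin{equation}\label{eq:ham}
\dot x=X_{H_\lambda}(\theta,x),\qquad \dot\lambda=0,\qquad
\dot y=-\frac{\p H}{\p\lambda}(\theta,x,\lambda).
\end{equation}
A critical point $(\gamma,\lambda)$ therefore lifts to a $1$-periodic orbit $(\gamma,\lambda,y)$ of $\tH$, for any choice of $y(0)\in T^*_\lambda\Lambda$. The following definition is due to Bourgeois and Oancea~\cite{BO13}.

\medskip
\noindent{\bf Definition.} \emph{The parametrized Robbin-Salamon index $\mu(\gamma,\lambda)$ is the Robbin-Salamon index of the linearized flow of $\tH$ along such a lift, read in a symplectic trivialization that extends over a spanning disc.}

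\subsection{Floer trajectories}
Fix a metric $g$ on $\Lambda$ and a family $J=(J^\theta_\lambda)$ of $\omega$-compatible almost complex structures on $W$. A \emph{parametrized Floer trajectory} from a critical point $(\gamma^-,\lambda^-)$ to a critical point $(\gamma^+,\lambda^+)$ is a negative $L^2$-gradient line of $A_H$ between them. Explicitly, it is a pair $u:\R\times S^1\to W$, $\lambda:\R\to\Lambda$ such that
$$
\p_su+J^\theta_{\lambda}(\p_\theta u-X_{H_\lambda})=0,\qquad
\p_s\lambda-\int_{S^1}\vec\nabla_\lambda H(\theta,u,\lambda)\,d\theta=0,
$$
and $(u(s,\cdot),\lambda(s))\to(\gamma^\pm,\lambda^\pm)$ in $C^\infty$ as $s\to\pm\infty$. The symbol $\vec\nabla$ stands for a gradient, and $\nabla$ will stand for a Levi-Civita connection.

\subsection{The index theorem}
The linearization of these equations is the operator $D_{(u,\lambda)}$ which sends $(\zeta,\ell)$ to
\begin{equation}\label{eq:D}
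\begin{pmatrix}
\nabla_s\zeta+J_\lambda(\nabla_\theta\zeta-\nabla_\zeta X_{H_\lambda}-D_\lambda X_{H_\lambda}\cdot\ell)
+(\nabla_\zeta J_\lambda+D_\lambda J\cdot\ell)(\p_\theta u-X_{H_\lambda})\\[3pt]
\nabla_s\ell-\int_{S^1}(\nabla_\zeta+\nabla_\ell)\vec\nabla_\lambda H\,d\theta
\end{pmatrix}.
\end{equation}
It acts from $\cW^{1,p}=W^{1,p}(u^*TW)\oplus W^{1,p}(\lambda^*T\Lambda)$ to $\cL^p=L^p(u^*TW)\oplus L^p(\lambda^*T\Lambda)$.

\medskip
\noindent{\bf Main Theorem} (Bourgeois and Oancea~\cite{BO13}){\bf .} \emph{Let $(u,\lambda)$ be a parametrized Floer trajectory between nondegenerate critical points $(\gamma^\pm,\lambda^\pm)$, and let $1<p<\infty$. Then $D_{(u,\lambda)}:\cW^{1,p}\to\cL^p$ is Fredholm and}
$$
\ind D_{(u,\lambda)}=\mu(\gamma^+,\lambda^+)-\mu(\gamma^-,\lambda^-).
$$

The Fredholm property was established in~\cite{BO10}. The proof of the formula in~\cite{BO13} compares a spectral flow with a Robbin-Salamon index, crossing by crossing. It needs a normal form for the linearized flow of $\tH$, the computation of two crossing forms, and a crossing formula for symplectic paths that have the eigenvalue $1$ at all times. The proof below needs none of these. Both sides of the formula are constant when the linear data at the asymptotes are deformed through nondegenerate data, and one explicit deformation,~\eqref{eq:path}, decouples $\zeta$ from $\ell$. What remains is the index formula of ordinary Floer theory and a scalar differential equation. The classical facts about the index that we quote are stated in Appendix~\ref{app:RS}.

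Splitting off a finite-dimensional variable at the cost of a signature is a known device. The closest precedent is the work of Cieliebak and Frauenfelder~\cite[Theorem~C.5]{CF} on Lagrange multipliers, where $H$ is affine in $\lambda$. Their method is used in Rabinowitz-Floer homology by Merry and Paternain~\cite{MP} and, as a homotopy to a product operator, by Fauck, Merry and Wi\'sniewska~\cite{FMW}. Portaluri, Wu and Yang~\cite[\S3.3]{PWY} compare spectral flows for general block operators. The point added here is that the decoupling can be performed on the coefficients of the linearized flow of $\tH$, and that its Robbin-Salamon index is then constant, so that no correction term has to be identified. For Floer theory on $W\times T^*\R$ itself, see Abbondandolo and Merry~\cite{AM}.

\section{Proof of the main theorem}

\subsection{Linear data}
We denote by $J_0=\left(\begin{smallmatrix}0&-\one\\ \one&0\end{smallmatrix}\right)$ the standard complex structure in any even dimension. A \emph{triple} $Z=(S,C,B)$ consists of smooth loops of real matrices of sizes $2n\times2n$, $m\times2n$ and $m\times m$, with $S$ and $B$ symmetric. We attach two objects to it.

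The first is the operator
$$
A_Z(\zeta,\ell)=\Big(J_0\dot\zeta+S\zeta+C^T\ell,\ \int_{S^1}(C\zeta+B\ell)\,d\theta\Big)
$$
on $L^2(S^1,\R^{2n})\times\R^m$, with domain $H^1(S^1,\R^{2n})\times\R^m$. As a bounded symmetric perturbation of $J_0\p_\theta\oplus0$, it is self-adjoint with compact resolvent. We call $Z$ \emph{nondegenerate} if $A_Z$ is injective, or equivalently bijective.

The second is the fundamental solution $M_Z(\theta)$, $\theta\in[0,1]$, $M_Z(0)=\one$, of the system
\begin{equation}\label{eq:lin}
J_0\dot\zeta+S\zeta+C^T\ell=0,\qquad\dot\ell=0,\qquad\dot v=C\zeta+B\ell
\end{equation}
on $\R^{2n}\times\R^m\times\R^m$. This system is Hamiltonian, since it reads
$$
\dot\xi=(J_0\oplus J_0)\begin{pmatrix}S&C^T&0\\C&B&0\\0&0&0\end{pmatrix}\xi,\qquad \xi=(\zeta,\ell,v).
$$
Hence $M_Z$ is a symplectic path, and we put $\mu(Z):=\mu_{RS}(M_Z)$.

\begin{lemma}\label{lem:constant}
The number $\mu(Z)$ is constant along any continuous path of nondegenerate triples.
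\end{lemma}

\begin{proof}
The fixed vectors of $M_Z(1)$ correspond to the $1$-periodic solutions of~\eqref{eq:lin}. For such a solution $\ell$ is constant and $\int_{S^1}\dot v=0$, so that $(\zeta,\ell)\in\ker A_Z$. If $Z$ is nondegenerate, the periodic solutions are thus exactly the constants $(0,0,v)$, and $\dim\ker(M_Z(1)-\one)=m$.

Now let $Z_t$, $t\in[0,1]$, be a path of nondegenerate triples, and consider $M_{Z_t}(\theta)$ on the square $[0,1]^2$. The two sides $\theta=0$ and $\theta=1$ have index $0$ by \emph{(Zero)}. By \emph{(Homotopy)} and \emph{(Catenation)}, the other two sides have equal indices.
\end{proof}

\subsection{Decoupling}
We say that a triple is \emph{split} if it has the form $(S,0,Q)$, where $Q$ is a constant diagonal matrix with diagonal entries $\pm1$.

\begin{lemma}\label{lem:split}
Every nondegenerate triple can be joined to a split triple by a path of nondegenerate triples.
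\end{lemma}

\begin{proof}
The operator $L=J_0\p_\theta+S$ on $L^2(S^1,\R^{2n})$ has discrete spectrum, and the invertibility of $A_Z$ is an open condition. After moving $S$ to $S+\eps\one$ with $\eps$ small, we may therefore assume that $L$ is invertible. Let $G$ be the smooth loop of $2n\times m$ matrices which solves $LG=C^T$, and form the Schur complement
\begin{equation}\label{eq:Q}
Q:=\int_{S^1}(B-CG)\,d\theta .
\end{equation}
It is symmetric, because $\int CG=\int(LG)^TG$ and $L$ is self-adjoint. Consider the triples
\begin{equation}\label{eq:path}
Z_t:=\big(S,\ tC,\ t^2B+(1-t^2)Q\big),\qquad t\in[0,1].
\end{equation}
The first component of the equation $A_{Z_t}(\zeta,\ell)=0$ says that $\zeta=-tG\ell$. The second one then becomes
$$
0=t^2\int_{S^1}(B-CG)\,d\theta\ \ell+(1-t^2)Q\ell=Q\ell .
$$
So $\ker A_{Z_t}\cong\ker Q$ for every $t$. This space is zero for $t=1$, hence all the $Z_t$ are nondegenerate. Finally $Z_0=(S,0,Q)$, and we make $Q$ diagonal with entries $\pm1$ by conjugating it along a path in $\mathrm{SO}(m)$ and rescaling its eigenvalues.
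\end{proof}

\subsection{The linearized operator in a trivialization}\label{sec:triv}
Fix a smooth function $\beta:\R\to[0,1]$ equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. For triples $Z^\pm$ we define
$$
\cD(Z^-,Z^+):=\p_s+(1-\beta(s))A_{Z^-}+\beta(s)A_{Z^+}\ :\ \cW^{1,p}\to\cL^p,
$$
where the spaces now refer to the trivial bundles with fibers $\R^{2n}$ and $\R^m$. If $Z^\pm$ are nondegenerate, this operator has finite-dimensional kernel and closed range, by the usual estimate (Appendix~\ref{app:estimate}). The index of an operator with these two properties lies in $\Z\cup\{-\infty\}$. It is invariant under compact perturbations and under norm-continuous deformations through such operators~\cite[Chapter~IV, Theorems~5.17 and~5.26]{Kato}.

Let $(u,\lambda)$ be as in the Main Theorem. Choose a unitary frame of $u^*TW$ and an orthonormal frame of $\lambda^*T\Lambda$ which, for $|s|$ large, are restrictions of frames defined near the asymptotes. We require the frame along $\gamma^-$ to extend over a spanning disc. The frame along $\gamma^+$ then extends over the disc obtained by attaching $u$.

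In these frames, the identities
\begin{equation}\label{eq:triple}
\begin{aligned}
J_\lambda(\nabla_\theta\zeta-\nabla_\zeta X_{H_\lambda}-D_\lambda X_{H_\lambda}\cdot\ell)&=J_0\dot\zeta+S\zeta+C^T\ell,\\
-(\nabla_\zeta+\nabla_\ell)\vec\nabla_\lambda H&=C\zeta+B\ell
\end{aligned}
\end{equation}
define a triple $Z^\pm$ at the asymptote $(\gamma^\pm,\lambda^\pm)$. Here $S$ is symmetric because the flow of $H_\lambda$ is symplectic. The symmetry of $B$, and the occurrence of the same $C$ in both lines, express the symmetry of the second derivatives of $H$. These triples have three properties.

(a) \emph{$Z^\pm$ is nondegenerate.} Indeed $A_{Z^\pm}$ is the linearization of the gradient of $A_H$ at $(\gamma^\pm,\lambda^\pm)$, so it represents the Hessian.

(b) \emph{$\mu(Z^\pm)=\mu(\gamma^\pm,\lambda^\pm)$.} Take the normal coordinates at $\lambda^\pm$ determined by the frame, and the associated canonical coordinates on $T^*\Lambda$. They trivialize $T(T^*\Lambda)$ over the whole fiber $T^*_{\lambda^\pm}\Lambda$, which contains a spanning disc for the loop $y$. By~\eqref{eq:triple}, the linearization of~\eqref{eq:ham} in the resulting trivialization is~\eqref{eq:lin}.

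(c) \emph{$D_{(u,\lambda)}-\cD(Z^-,Z^+)$ is compact.} We compare~\eqref{eq:D} with~\eqref{eq:triple}, and use that $\p_su$, $\p_s\lambda$ and $\p_\theta u-X_{H_\lambda}$ tend to $0$ at the ends. The difference is an operator of order zero whose coefficients tend to $0$, uniformly in $\theta$, as $|s|\to\infty$. It is thus a norm limit of such operators with compactly supported coefficients, and these are compact by Rellich's theorem.

\subsection{Proof of the Main Theorem}
By (a), (b) and (c), it is enough to show that
\begin{equation}\label{eq:goal}
\ind\cD(Z^-,Z^+)=\mu(Z^+)-\mu(Z^-)
\end{equation}
for all nondegenerate triples $Z^\pm$. In particular the index will be finite, which gives the Fredholm property. When $Z^\pm$ move through nondegenerate triples, the left side is constant by the homotopy invariance of the index, and the right side is constant by Lemma~\ref{lem:constant}. By Lemma~\ref{lem:split} we may therefore assume that $Z^\pm=(S^\pm,0,Q^\pm)$ are split.

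Let $\Psi^\pm$ solve $\dot\Psi^\pm=J_0S^\pm\Psi^\pm$, $\Psi^\pm(0)=\one$. Since $Z^\pm$ is nondegenerate, $1$ is not an eigenvalue of $\Psi^\pm(1)$. We have $M_{Z^\pm}(\theta)=\Psi^\pm(\theta)\oplus\exp\big(\theta J_0\diag(Q^\pm,0)\big)$, so \emph{(Product)} and \emph{(Normalization)} give
\begin{equation}\label{eq:musplit}
\mu(Z^\pm)=\mu_{RS}(\Psi^\pm)+\tfrac12\sign Q^\pm .
\end{equation}

On the other side, $\cD(Z^-,Z^+)$ is the direct sum of the ordinary Floer operator
$$
\p_s+J_0\p_\theta+(1-\beta)S^-+\beta S^+,
$$
which has index $\mu_{RS}(\Psi^+)-\mu_{RS}(\Psi^-)$ by \emph{(Floer index)}, and of $m$ scalar operators $\p_s+q(s)$. Here $q=(1-\beta)q^-+\beta q^+$, and $q^\pm\in\{-1,1\}$ are corresponding diagonal entries of $Q^\pm$. The kernel of $\p_s+q$ is spanned by $\exp(-\int_0^sq)$ if $q^-<q^+$, and is zero otherwise. The annihilator of its range is spanned by $\exp(\int_0^sq)$ if $q^->q^+$, and is zero otherwise. Its index is thus $\frac12(q^+-q^-)$. Adding up, we find
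$$
\ind\cD(Z^-,Z^+)=\mu_{RS}(\Psi^+)-\mu_{RS}(\Psi^-)+\tfrac12\sign Q^+-\tfrac12\sign Q^-.
$$
Together with~\eqref{eq:musplit}, this proves~\eqref{eq:goal}. \hfill$\square$

\begin{remark}
The proof also computes the index. If $\gamma$ is a nondegenerate orbit of $H_\lambda$, then $L$ is invertible from the start, and
$$
\mu(\gamma,\lambda)=\mu_{CZ}(\gamma)+\tfrac12\sign Q
$$
with $Q$ given by~\eqref{eq:Q}. In general the same formula holds after replacing $S$ by $S+\eps\one$ in both terms, for any sufficiently small $\eps\neq0$.
\end{remark}

\appendix

\section{Classical facts about the Robbin-Salamon index}\label{app:RS}

The Robbin-Salamon index $\mu_{RS}(\Phi)\in\frac12\Z$ of a continuous path $\Phi$ of symplectic matrices is the Maslov index of its graph relative to the diagonal~\cite{RS}. It equals the Conley-Zehnder index $\mu_{CZ}(\Phi)$ if $\Phi$ starts at $\one$ and ends at a matrix without eigenvalue $1$. We use the following properties, which go back to~\cite[Theorem~2.3]{RS} and are stated in this form in~\cite[Theorem~2 and~\S4]{Gutt}.
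\begin{description}
\item[(Homotopy)] $\mu_{RS}$ is invariant under homotopies with fixed endpoints.
\item[(Catenation)] $\mu_{RS}$ is additive under catenation of paths.
\item[(Product)] $\mu_{RS}$ is additive under direct sums.
\item[(Zero)] $\mu_{RS}(\Phi)=0$ if $\dim\ker(\Phi(t)-\one)$ does not depend on $t$.
\item[(Normalization)] If $P$ is a symmetric matrix, possibly singular, with $\|P\|<2\pi$, then the path $\exp(\theta J_0P)$, $\theta\in[0,1]$, has index $\frac12\sign P$.
\end{description}
We also use the index formula of Floer theory without parameters, due to Salamon and Zehnder~\cite{SZ}; see~\cite[Theorem~2.2]{Sal}.
\begin{description}
\item[(Floer index)] Let $S(s,\theta)$ be a smooth family of symmetric $2n\times2n$ matrices on $\R\times S^1$, equal to $S^\pm(\theta)$ for $\pm s$ large. Let $\dot\Psi^\pm=J_0S^\pm\Psi^\pm$, $\Psi^\pm(0)=\one$, and assume $\det(\Psi^\pm(1)-\one)\ne0$. Then $\p_s+J_0\p_\theta+S:W^{1,p}\to L^p$ is Fredholm of index $\mu_{CZ}(\Psi^+)-\mu_{CZ}(\Psi^-)$, for every $1<p<\infty$.
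\end{description}

\section{The Fredholm estimate}\label{app:estimate}

We used in~\S\ref{sec:triv} that $\cD=\cD(Z^-,Z^+)$ has finite-dimensional kernel and closed range when $Z^\pm$ are nondegenerate. This is proved in~\cite[\S2]{BO10}, following~\cite[\S2]{Sal}, but is stated there for linearizations along Floer trajectories. For completeness we give a version of this standard argument for arbitrary triples. It is independent of any index computation.

By density we may work with smooth, compactly supported $\xi=(\zeta,\ell)$. The terms of order zero in $\cD$ are bounded on $\cL^p$, so the Calder\'on-Zygmund inequality~\cite[Appendix~B]{MS} gives
\begin{equation}\label{eq:CZ}
\|\xi\|_{\cW^{1,p}}\le c\big(\|\cD\xi\|_{\cL^p}+\|\xi\|_{\cL^p}\big).
\end{equation}

Suppose first that $Z^-=Z^+=Z$, and put $A=A_Z$. Equip $E=H^{-1}(S^1,\R^{2n})\times\R^m$ with the equivalent norm $\|A^{-1}\cdot\|_{L^2}$. Then $E$ has an orthogonal basis of eigenvectors of $A$, and all eigenvalues $a$ satisfy $|a|\ge\delta$ for some $\delta>0$. Let $K(s)$ act on the $a$-eigenspace as $\sign(a)e^{-as}$ if $as>0$, and as $0$ otherwise. Then $\xi=K*\cD\xi$ and $\|K(s)\|\le e^{-\delta|s|}$. Young's inequality and the inclusion $L^p(S^1)\subset H^{-1}(S^1)$ yield
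$$
\|\xi\|_{L^p(\R,E)}\le c\|\cD\xi\|_{\cL^p}.
$$
The inclusion $W^{1,p}(S^1)\subset L^p(S^1)$ is compact, so Ehrling's inequality, applied for each $s$, gives
$$
\|\xi\|_{\cL^p}\le\eps\|\xi\|_{\cW^{1,p}}+c_\eps\|\xi\|_{L^p(\R,E)}
$$
for every $\eps>0$. Inserting these two bounds in~\eqref{eq:CZ}, with $\eps$ small, we obtain
\begin{equation}\label{eq:const}
\|\xi\|_{\cW^{1,p}}\le c\|\cD(Z,Z)\xi\|_{\cL^p}.
\end{equation}

In general, choose a partition of unity $\chi_-+\chi_0+\chi_+=1$ on $\R$ with $\chi_0$ supported in $[-2,2]$ and $\chi_\pm$ supported in $\{\pm s\ge1\}$. Apply~\eqref{eq:CZ} to $\chi_0\xi$, and~\eqref{eq:const} with $Z=Z^\pm$ to $\chi_\pm\xi$. Since $\cD(\chi\xi)=\chi\cD\xi+\chi'\xi$ for any function $\chi(s)$, we get
$$
\|\xi\|_{\cW^{1,p}}\le c\big(\|\cD\xi\|_{\cL^p}+\|\xi\|_{\cL^p([-2,2])}\big).
$$
The restriction $\cW^{1,p}\to\cL^p([-2,2])$ is compact, so $\cD$ has finite-dimensional kernel and closed range~\cite[Lemma~A.1.1]{MS}.

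\end{document}
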